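\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\newcommand{\Sin}{S_{\mathrm{in}}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Capacity Theorem for Unsourced Sparse Regression Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In unsourced random access, $K_a$ active users share one codebook and the
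receiver has to list the messages that were sent. A theorem of Fengler, Jung
and Caire says that, for many users, a sparse regression code concatenated with
an outer code is reliable on the Gaussian channel whenever
$K_aR<\frac12\log_2(1+K_a\SNR)$. Their argument rests on the replica symmetric
potential. We give a short, elementary and self-contained proof. Its core is a
closed-form bound on the mean error of least squares decoding, obtained from
two applications of Jensen's inequality. The bound holds in all dimensions, at
every signal-to-noise ratio and for every pattern of collisions between users.
The proof covers all section sizes $K_a^\alpha$ with $\alpha>1$, imposes no
order on the limits, and meets the power constraint exactly.
\end{abstract}

\section{Introduction}
An access point that serves a large population of sensors hears only a few of
them at a time, and each has little to say. Polyanskiy \cite{Pol} modelled this
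situation as unsourced random access (U-RA): all devices use the same codebook,
and the receiver is asked which messages were sent, but not by whom.
Amalladinne, Chamberland and Narayanan \cite{Ama} split the problem into $L$
compressed sensing problems, one per subslot, whose solutions are joined by an
outer code. Fengler, Jung and Caire \cite{FJC20,FJC21} viewed the inner code as
a sparse regression code (SPARC) \cite{Jos}. The main theorem of \cite{FJC20}
states that the concatenation achieves the symmetric capacity of the Gaussian
multiple-access channel when the number $K_a$ of active users grows and each
section has $K_a^\alpha$ columns, for any $\alpha>1$.

The only derivations of this theorem that we know of are those in
\cite{FJC20,FJC21}. They start from the replica symmetric potential of the
inner problem, approximate it by a scalar potential, pass to a second limit and
locate the minimizers. The error of the inner detector is then read off from a
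decoupling property, which the journal version states as an unproved claim
\cite[Claim 1]{FJC21}.

A more direct route would be to adapt a known error bound for sparse recovery
\cite{Pol,Jos,Sca,RXZ}. These bounds estimate, for each $t$, the probability
that $t$ columns are decoded wrongly, and the resulting exponents must be
controlled uniformly in $t$. For this purpose \cite{Jos} uses different bounds
for small and large $t$, \cite{Pol} applies Gallager's $\rho$-trick twice, and
\cite{Sca} combines a family of threshold tests with concentration
inequalities. The sharp threshold of \cite{RXZ} is stated for large
signal-to-noise ratios. Users who choose the same column need further care.
Applied to one subslot, the bound of \cite{Pol} charges
$\binom{K_a}{2}/K_a^\alpha$ for such collisions, which does not vanish for
$\alpha\le2$. A bound that allows multiplicities, again based on the
$\rho$-trick, is given in \cite{Kri}.

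Our contribution is to replace this analysis by one inequality,
Theorem~\ref{thm:inner}. The outer code only needs the \emph{mean} number of
inner errors to be small, and this mean can be bounded directly. There are then
no error exponents or thresholds to optimize, no cases in $t$, and no separate
treatment of collisions. Apart from the inequalities of Jensen and Markov, the
whole proof needs only the moment generating function of the chi-square
distribution.

The individual devices are known. The subslots come from \cite{Ama}, and the
random outer code and its decoder from Andreev, Rybin and Frolov \cite{And}.
Equalizing energies with a spare coordinate goes back to Shannon \cite{Sha}.
The concavity step \eqref{eq:concave} is used in \cite{Jos}. The likelihood
ratio in \eqref{eq:X} is a variant of the information density in \cite{Sca},
and we average it as in converse proofs for lossy compression \cite{Kon}.
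Inequality \eqref{eq:jensen} is the standard maximal inequality
\cite[Sec.~2.5]{BLM}, and giving the candidates summable weights is the method
of minimum description length risk bounds \cite{BC}.

\section{System model}
Each of $K_a$ active users holds a message $W_k\in[1:2^B]$, and the messages
are independent and uniform. A common encoder maps $W_k$ to a codeword
$\xv_k\in\RR^n$ with $\|\xv_k\|_2^2=nP$. The receiver observes
\begin{equation}
\yv=\sum_{k=1}^{K_a}\xv_k+\zv,\qquad \zv\sim\mathcal N(0,\Id_n).
\end{equation}
We have scaled the noise to unit variance, so $\SNR=P$. The rate of a user is
$R=B/n$, the sum-rate is $S=K_aR$, and $E_b/N_0=\SNR/(2R)$. The decoder returns
a list $g(\yv)$ of at most $K_a$ messages, and its per-user error probability is
\begin{equation}
P_e=\frac1{K_a}\sum_{k=1}^{K_a}\PP\big(W_k\notin g(\yv)\big).
\end{equation}

\section{Coding Construction}
\label{sec:coding}
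We use the class of concatenated codes defined in \cite{FJC20}. An \emph{outer}
code maps a message $w$ to $L$ indices $c_1(w),\dots,c_L(w)\in[1:2^J]$. An
\emph{inner} code consists of $L$ matrices $\Am_l\in\RR^{n\times2^J}$, called
sections, whose columns $\av^{(l)}_i$ have squared norm $nP/L$. User $k$
transmits
\begin{equation}
\xv_k=\sum_{l=1}^L\av^{(l)}_{c_l(W_k)}.
\end{equation}
The outer rate is $\Rout=B/(LJ)$, and the inner sum-rate is
$\Sin=K_aLJ/n=S/\Rout$.

\section{Main Result}
The following statement contains \cite[Theorem 1]{FJC20}.

\begin{theorem}
\label{thm:main}
Fix $\alpha>1$, $S>0$ and $E_b/N_0$, so that $K_a\SNR=2SE_b/N_0$ is constant,
and suppose that
\begin{equation}
S<\tfrac12\log_2(1+K_a\SNR).
\label{eq:cap}
\end{equation}
Let $n,L,J,K_a\to\infty$ with $J=\alpha\log_2K_a$, where the number of sections
is chosen in any way such that
\begin{equation}
B/L\to\infty,\qquad \limsup\Rout<1-1/\alpha.
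\label{eq:regime}
\end{equation}
Then there are concatenated codes as in Section~\ref{sec:coding} for which
separate inner and outer decoding gives $P_e=O(\sqrt{L/B})$. In particular,
$P_e\to0$.
\end{theorem}

The statement in \cite{FJC20} leaves the choice of $L$ open, and the proof
there takes a fixed outer rate just below $1-1/\alpha$. Condition
\eqref{eq:regime} admits every fixed $\Rout\in(0,1-1/\alpha)$, and then
$P_e=O(J^{-1/2})$. Remark~\ref{rem:regime} discusses other choices of $L$.

The proof rests on the next theorem, in which $K$ columns are selected from
$Q$, with repetitions allowed.

\begin{theorem}
\label{thm:inner}
Let $m,K,Q$ be positive integers, let $\gamma>0$, and put
\begin{equation}
\Delta=\frac m2\ln(1+\gamma)-K\ln\Big(1+\frac QK\Big).
\end{equation}
Let $\mathcal S$ be the set of vectors in $\mathbb Z_{\ge0}^Q$ whose entries
sum to $K$. Fix $\sv\in\mathcal S$ and let $\yv=\Gm\sv+\zv$, where
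$\Gm\in\RR^{m\times Q}$ has iid $\mathcal N(0,\gamma/K)$ entries and
$\zv\sim\mathcal N(0,\Id_m)$ is independent of $\Gm$. Let
$\hat\sv\in\mathcal S$ be any estimate with
$\|\yv-\Gm\hat\sv\|_2\le\|\zv\|_2$, for example the least squares estimate.
Then the fraction of errors $\theta=\|\sv-\hat\sv\|_1/(2K)$ satisfies
\begin{equation}
\Delta\cdot\EE\theta\le2K+\sqrt{mK}.
\label{eq:inner}
\end{equation}
\end{theorem}

The two remarks below are not used in the proofs.

\begin{remark}
\label{rem:regime}
The constant $1-1/\alpha$ in \eqref{eq:regime}, identified in
\cite{FJC20,FJC21}, cannot be increased. The messages affect $\yv$ only through
the multiplicities of the columns, which take at most
$(e(1+2^J/K_a))^{K_a}$ values per section. Fano's inequality for lists and the
independence of the messages therefore give
\[
(1-P_e)B-\log_2(2K_a)\le L\log_2\big(e(1+2^J/K_a)\big).
\]
Hence $P_e\to0$ forces $\limsup\Rout\le1-1/\alpha$.

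The condition $B/L\to\infty$ can be dropped if one only wants $P_e\to0$.
Passing to subsequences, it suffices to treat $B/L\le\sqrt J$. If
$B\le\log_2K_a$, the decoder can list all messages. Otherwise apply
Theorem~\ref{thm:main} with $L'=\lceil B/J^{2/3}\rceil$ sections, and note that
$L/L'\to\infty$. To reach $L$ sections, repeat each outer symbol some number
$r\ge\lfloor L/L'\rfloor$ of times, and write each column of its section as a
sum of $r$ vectors of squared norm $nP/L$. This is possible because
$r\ge\max\{2,\sqrt{L/L'}\}$, and it leaves the codewords unchanged.
\end{remark}

\begin{remark}
The argument also covers the ensemble analysed in \cite{FJC20}, in which all
$\Am_l$ have iid $\mathcal N(0,P/L)$ entries and the power constraint holds on
average. Fix $\Sin$ with $\Sin(1-1/\alpha)<\frac12\log_2(1+K_a\SNR)$. Apply
Theorem~\ref{thm:inner} with
\[
(m,K,Q,\gamma)=(n,\,LK_a,\,L2^J,\,K_a\SNR)
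\]
to least squares over the vectors whose sections each sum to $K_a$. Here
$\Delta$ is positive of order $n$ and $K=n\Sin/J$, so
$\EE\theta=O(J^{-1/2})$. The symbol-by-symbol MAP detector minimizes the mean
number of wrong support entries, so it makes $o(LK_a)$ such errors on average.
In this sense we recover the first half of \cite[Theorem 2]{FJC20}. The outer
bound \eqref{eq:outer} below, with $Q=2^J$ and small $\delta$, then gives
$P_e\to0$ for every fixed $\Rout<1-1/\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:cap} and \eqref{eq:regime} we can fix $\gamma\in(0,K_a\SNR)$ and
$\delta\in(0,\frac12)$ such that
\begin{equation}
(1+2\delta)S<\tfrac12\log_2(1+\gamma)
\label{eq:slack}
\end{equation}
and, eventually, $(1+2\delta)\Rout\le1-1/\alpha$. Put
\[
b=B/L,\quad m=\lfloor n/L\rfloor-1,\quad
Q=\big\lceil K_a2^{(1+2\delta)b}\big\rceil .
\]
The bound on $\Rout$ gives $Q\le2^J=K_a^\alpha$. Since $n/L=K_ab/S$, we also
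have $m/K_a\sim b/S\to\infty$.

\emph{Inner code.} Draw $\Gm$ as in Theorem~\ref{thm:inner}, with $K=K_a$. Let
$\mathcal E$ be the event that all its columns have squared norm at most
$nP/L$. Since $nP/L\ge mP$ and $\kappa=K_aP/\gamma$ is a constant larger than
one, the Chernoff bound for a chi-square variable gives
\[
1-\PP(\mathcal E)\le K_a^\alpha\,e^{-m(\kappa-1-\ln\kappa)/2}\to0.
\]
From now on we condition $\Gm$ on $\mathcal E$. Eventually this at most doubles
the mean of any nonnegative random variable.

Append one entry to each column of $\Gm$ to make its squared norm exactly
$nP/L$. Choose $L$ disjoint subslots of $m+1$ channel uses. The first $Q$
columns of $\Am_l$ are the extended columns, placed in subslot $l$ and set to
zero elsewhere. The other columns of $\Am_l$ repeat the first one and are not
used. As the subslots are disjoint, every codeword has squared norm $nP$.

\emph{Outer code.} Draw all symbols $c_l(w)$ uniformly from $[1:Q]$,
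independently of each other and of everything else.

\emph{Inner decoding.} The first $m$ outputs of subslot $l$ are
$\Gm\sv_l+\zv_l$, where $\sv_l\in\mathcal S$ counts how many users chose each
column and is independent of $(\Gm,\zv_l)$. Let $\Lambda_l$ be the support of
the least squares estimate $\hat\sv_l\in\mathcal S$. Then
$|\Lambda_l|\le K_a$, and the number of users with $c_l(W_k)\notin\Lambda_l$ is
at most $\|(\sv_l-\hat\sv_l)^+\|_1=\frac12\|\sv_l-\hat\sv_l\|_1$. Moreover,
$K_a\log_2(1+Q/K_a)\sim(1+2\delta)Sm$, so by \eqref{eq:slack} the ratio
$\Delta/m$ has a positive limit. Theorem~\ref{thm:inner}, applied conditionally
on $\sv_l$, now gives for every $l$
\begin{equation}
\frac1{K_a}\sum_{k=1}^{K_a}\PP\big(c_l(W_k)\notin\Lambda_l\big)\le\varepsilon,
\label{eq:miss}
\end{equation}
where $\varepsilon=2(2K_a+\sqrt{mK_a})/\Delta=O(b^{-1/2})$.

\emph{Outer decoding.} Accept a message $w$ if $c_l(w)\in\Lambda_l$ for at
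least $(1-\delta)L$ values of $l$. Output the accepted messages if there are at
most $K_a$ of them, and the empty list otherwise. User $k$ can be in error only
if $W_k$ is rejected or some unsent message is accepted.

By \eqref{eq:miss} and Markov's inequality, the probability that $W_k$ is
rejected, averaged over $k$, is at most $\varepsilon/\delta$. Given the
messages and the lists, the symbols of an unsent message are still independent
and uniform. A union bound over the at most $2^L$ sets of matching positions
shows that it is accepted with probability at most
$2^L(K_a/Q)^{(1-\delta)L}$. On average over the code we therefore have
\begin{equation}
P_e\le\frac\varepsilon\delta+2^{B+L}\Big(\frac{K_a}Q\Big)^{(1-\delta)L}.
\label{eq:outer}
\end{equation}
By the choice of $Q$, the last term is at most $2^{-L(\delta(1-2\delta)b-1)}$,
which is exponentially small in $b$. Some code in the ensemble is at least as
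good as the average, and it has $P_e=O(b^{-1/2})$.
\end{proof}

We turn to Theorem~\ref{thm:inner}. For finitely many integrable random
variables $X_j$ and any random index $\hat\jmath$, however dependent they are,
Jensen's inequality gives
\begin{equation}
\EE X_{\hat\jmath}\le\ln\EE e^{X_{\hat\jmath}}\le\ln\sum_j\EE e^{X_j}.
\label{eq:jensen}
\end{equation}
We apply this once to all candidates for $\sv$, and once to the at most $2^K$
ways in which a candidate can omit transmitted columns.

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Describe a candidate $\vv\in\mathcal S$ by its dropped part
$\dv=(\sv-\vv)^+$ and its false part $\fv=(\vv-\sv)^+$. These integer vectors
determine $\vv$, have disjoint supports, and have the same sum
$t=\frac12\|\sv-\vv\|_1\le K$. As $0\le d_i\le s_i$, the vector $\dv$ takes at
most $\prod_i(1+s_i)\le2^K$ values. The residual of $\vv$ is
\[
\yv-\Gm\vv=\uv_\dv-\Gm\fv,\qquad\text{where }\uv_\dv=\zv+\Gm\dv.
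\]
Because the supports are disjoint, $\uv_\dv$ is independent of $\Gm\fv$. Its
law is $\mathcal N(0,\sigma_\dv^2\Id_m)$, where
\begin{equation}
\sigma_\dv^2=1+\frac\gamma K\|\dv\|_2^2\ge1+\frac{\gamma t}K\ge(1+\gamma)^{t/K}
\label{eq:concave}
\end{equation}
by the integrality of $\dv$ and the concavity of the logarithm. In particular,
$Y_\dv=\|\uv_\dv\|_2^2/\sigma_\dv^2$ is chi-square with $m$ degrees of freedom.
We write $\hat\dv$ for the dropped part of $\hat\sv$.

Let $\varphi_\sigma$ be the density of $\mathcal N(0,\sigma^2\Id_m)$, put
$q=K/(K+Q)$, and define
\begin{equation}
\begin{split}
X_\vv&=\ln\frac{q^t\,\varphi_1(\uv_\dv-\Gm\fv)}{\varphi_{\sigma_\dv}(\uv_\dv)}\\
&=m\ln\sigma_\dv+t\ln q+\tfrac12Y_\dv-\tfrac12\|\yv-\Gm\vv\|_2^2.
\end{split}
\label{eq:X}
\end{equation}
When we integrate $e^{X_\vv}$ over $\uv_\dv$ with $\Gm\fv$ fixed, the
denominator cancels against the density of $\uv_\dv$. Hence
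$\EE e^{X_\vv}=q^t$. Summing over $\dv$ and over all
$\fv\in\mathbb Z_{\ge0}^Q$ gives
\[
\sum_{\vv\in\mathcal S}\EE e^{X_\vv}\le\frac{2^K}{(1-q)^Q}
=2^K\Big(1+\frac KQ\Big)^Q\le e^{2K}.
\]
So $\EE X_{\hat\sv}\le2K$ by \eqref{eq:jensen}. On the other hand,
\eqref{eq:concave} gives $m\ln\sigma_\dv+t\ln q\ge\Delta t/K$, and the
hypothesis on $\hat\sv$ then gives
$X_{\hat\sv}\ge\Delta\theta+\frac12Y_{\hat\dv}-\frac12\|\zv\|_2^2$. Taking
expectations, we obtain
\begin{equation}
\Delta\cdot\EE\theta\le2K+\tfrac12\EE\big[m-Y_{\hat\dv}\big].
\label{eq:first}
\end{equation}

For each fixed $\dv$ and each $\lambda>0$, the inequality
$\ln(1+x)\ge x-x^2/2$ for $x\ge0$ gives
\[
\EE e^{\lambda(m-Y_\dv)}=e^{\lambda m}(1+2\lambda)^{-m/2}\le e^{\lambda^2m}.
\]
There are at most $2^K\le e^K$ values of $\dv$, so \eqref{eq:jensen} yields
$\lambda\,\EE[m-Y_{\hat\dv}]\le K+\lambda^2m$. With $\lambda=\sqrt{K/m}$ this
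reads $\EE[m-Y_{\hat\dv}]\le2\sqrt{mK}$. Substituting into \eqref{eq:first}
proves \eqref{eq:inner}.
\end{proof}

\section{Conclusion}
The capacity theorem of \cite{FJC20} follows from the mean error bound
\eqref{eq:inner} for the inner code and a union bound for the outer code. The
Shannon capacity and the factor $1-1/\alpha$ come from the two terms of
$\Delta$. Like the MAP detector in the original proof, our decoders are not
computationally efficient. The threshold for approximate message passing is a
separate result of \cite{FJC20}. It plays no part in the capacity theorem, and
we have not treated it.

\end{document}
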